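\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}

\title{On approximability of the travelling salesman problem for balls in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding a shortest closed curve which meets each of $n$ given balls in $\R^d$. The balls may overlap and may have different radii.

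We prove that for every fixed $d\geq 3$ this problem has no polynomial-time approximation scheme, unless the Exponential Time Hypothesis fails. More precisely, under this hypothesis there is $\varepsilon_0>0$ such that the ratio $1+\varepsilon_0$ cannot be achieved in time $\exp((\log n)^{3/2-\alpha})$ for any $\alpha>0$.

The same holds for the shortest connected set meeting the balls, that is, for the maximal distance minimizer problem in which every customer has an individual radius.
\end{abstract}

\section{Introduction}

For a family $\B$ of $n$ closed balls in $\R^d$ define
\[
\OPT_1(\B):=\inf\{\mathcal H^1(\Sigma) : \Sigma \text{ is closed, connected and meets every ball of } \B\},
\]
and let $\OPT_2(\B)$ be the infimum of the lengths of closed curves which meet every ball of $\B$. Computing $\OPT_2$ is the case of balls in the \emph{travelling salesman problem with neighborhoods} of Arkin and Hassin~\cite{AH}. If all the radii are equal, then $\OPT_1$ is the length of a \emph{maximal distance minimizer} for the set of centres (see~\cite{CT}). Both problems are NP-hard already for points in the plane, so one asks for a \emph{polynomial-time approximation scheme} (PTAS): for each $\varepsilon>0$, a polynomial-time algorithm with ratio $1+\varepsilon$.

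The following is known about $\OPT_2$ in fixed dimension.
\begin{enumerate}[(a)]
\item There is a PTAS for points~\cite{Ar,Mi}, and also for hyperplanes~\cite{AFHS}.
\item There is a PTAS for disjoint unit balls~\cite{DM,Sp,BFG}, and more generally for fat weakly disjoint regions~\cite{CJ}.
\item A constant ratio can be achieved for overlapping unit balls~\cite{DT1} and for arbitrary disks in the plane~\cite{DT2}.
\item There is a PTAS for overlapping unit disks in the plane~\cite{BCL}.
\end{enumerate}
On the other hand, the problem is APX-hard for general planar regions~\cite{dB}, for segments of nearly equal length~\cite{EFS} and for lines in $\R^3$~\cite{AKLV}. These results do not apply to balls.

Dumitrescu and T\'oth~\cite{DT1} pointed out that no PTAS was known for overlapping balls in any dimension $d\geq 2$, even for unit radii. Item~(d) settles the case of unit disks. For balls of arbitrary radii in fixed dimension we know of no published PTAS, and of no published obstruction to one. We show that in dimension three and higher there is an obstruction.

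The Exponential Time Hypothesis (ETH) asserts that satisfiability of $3$-CNF formulas of size $N$ cannot be decided in time $2^{o(N)}$. Here the size is the number of variables and clauses; by~\cite{IPZ} one may equally count only the variables. Our main result is the following.

\begin{theorem}\label{main}
There is $\varepsilon_0>0$ with the following property. Let $d\geq3$, $\kappa\in\{1,2\}$ and $\alpha\in(0,1/2)$. Unless ETH fails, no algorithm approximates $\OPT_\kappa(\B)$ within the factor $1+\varepsilon_0$ in time $\exp((\log n)^{3/2-\alpha})$, even for families $\B$ of $n$ balls in $\R^d$ given by rational numbers with $O(\log n)$ bits. In particular, neither problem has a PTAS in $\R^3$, unless ETH fails.
\end{theorem}

It is a consequence of an unconditional statement.

\begin{theorem}\label{reduction}
There are constants $\varepsilon_0,C>0$ and an algorithm which, given a $3$-CNF formula of size $N\geq 3$, runs in time $\exp(CN^{2/3}(\log N)^C)$ and outputs a family $\B$ of $n$ balls in $\R^3$, given by rational numbers with $O(\log n)$ bits, and rational numbers $T_1,T_2>0$ such that for $\kappa\in\{1,2\}$
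\begin{itemize}
\item $\OPT_\kappa(\B)\leq T_\kappa$ if the formula is satisfiable;
\item $\OPT_\kappa(\B)>(1+2\varepsilon_0)T_\kappa$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Regard the balls of Theorem~\ref{reduction} as balls in $\R^d$ with the same centres and radii. Orthogonal projection onto $\R^3$ shows that $\OPT_\kappa$ does not change. Since $\log n\leq N^{2/3+o(1)}$, an algorithm as in the statement would decide satisfiability in time $\exp(N^{1-2\alpha/3+o(1)})$.
\end{proof}

The mechanism of the reduction comes from the regularity theory of maximal distance minimizers by Gordeev and Teplitskaya~\cite[Lemmas 3.4, 3.5 and Corollary 3.6]{GT}. Suppose that a set touches a ball whose interior it avoids. They observe that near the point of contact the set cannot gain distance to the centre at first order, while a small deficit in this distance is repaired by attaching a set of proportional length. Hence the covering constraint is worth only $o(\varepsilon)$ of length at scale $\varepsilon$, and it disappears in the blow-up.

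We turn this observation into a construction. A nearly straight curve touches many empty balls, each at two points. We shrink every ball by about $h$, so that it can be reached by a spike of length $h$ at either of these points. A second-order estimate limits what a longer detour can achieve, and so choosing the spikes is a vertex cover problem. In line with~\cite{GT}, at one scale the spikes make up a vanishing fraction of the length, of order $k^{-2}$ for a large parameter $k$. However, the curve can carry an arbitrary bounded-degree graph with about $k^3$ vertices, and bending it for this purpose also costs only a fraction $O(k^{-2})$. We may therefore repeat the construction on about $k^2$ scales. This takes $\exp(O(k^2\log k))$ balls, and the negligible contributions add up to a constant.

Several other ingredients have well-known ancestors. Reductions from vertex cover are standard in this area~\cite{dB,EFS,AKLV}. The summation of squared slopes over scales goes back to Jones~\cite{Jo}. Point sets in $\R^3$ with many empty balls through pairs of points were studied by Erickson~\cite{Er}. Our routing of edges is a variant of the switching networks of Clos~\cite{Cl}.

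Subsection~\ref{vc} recalls the facts on vertex covers that we need, and Section~\ref{not} fixes the notation. Section~\ref{one} encodes a graph at a single scale. Section~\ref{many} combines the scales and proves Theorem~\ref{reduction}.

The construction uses the third dimension and a wide range of radii, so it says nothing about the plane or about congruent balls. We do not know whether the exponent $3/2$ is optimal.

\subsection{Vertex cover problem}\label{vc}

A set of vertices \emph{covers} a set of edges if it contains an endpoint of each of them. Let $\tau(G)$ be the least size of a set which covers all edges of a graph $G$. The next statement combines the PCP theorem of quasi-linear size of Dinur~\cite{Di} with the linear-size reductions of Papadimitriou and Yannakakis~\cite{PY}.

\begin{proposition}\label{pcp}
There are constants $\Delta\in\mathbb N$, $\beta>0$ and a polynomial-time algorithm which converts a $3$-CNF formula of size $N$ into a graph $G$ and an integer $\tau_0$ with the following properties. The graph has maximal degree at most $\Delta$ and $m$ vertices, where $N\leq m\leq N(\log N)^{O(1)}$, and $0\leq\tau_0\leq m$. If the formula is satisfiable, then $\tau(G)\leq\tau_0$. Otherwise $\tau(G)\geq\tau_0+\beta m$.
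\end{proposition}

\begin{remark}[\cite{Po}]\label{subdiv}
Inserting two new vertices into an edge increases $\tau$ by exactly one.
\end{remark}

\section{Notation and definitions}\label{not}

\begin{itemize}
\item For $p=(p_1,p_2,p_3)\in\R^3$ put $\bar p:=(p_2,p_3)$. The first coordinate axis is called \emph{the axis}, and $\mathbf e_3:=(0,0,1)$.
\item A \emph{network} is a connected finite union of segments if $\kappa=1$, and a closed polygonal curve if $\kappa=2$. In the second case length is counted with multiplicity.
\item The letters $c,C$, also with numerical indices, and the symbol $O(\cdot)$ stand for positive constants which depend only on $\Delta$ and $\beta$.
\item There are three parameters, chosen in this order: a small $\sigma>0$, a large integer $A$, and a large multiple $k$ of $24\Delta(\Delta+1)$. We put
\[
U:=100k^3,\qquad H:=A^2k^2 .
\]
\end{itemize}

\begin{remark}\label{robust}
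In the definition of $\OPT_\kappa$ it suffices to consider networks: choose a point of the competitor in every ball, and join these points by a Steiner tree or by an inscribed polygon. A point at distance $t$ from a network can be attached to it at the cost $\kappa t$. Hence changing every centre and every radius by at most $t$ changes $\OPT_\kappa$ by at most $4nt$.
\end{remark}

\begin{definition}
For $i\in\Z$ and $j\in\{0,\dots,k-1\}$ the \emph{sites} $S^\pm(i,j)$ are the following points of an auxiliary plane with coordinates $(x,\eta)$:
\[
S^-(i,j):=(100ki+j,\,-j),\qquad S^+(i,j):=(100ki+20k+j,\,20k-j).
\]
The sites with a given $i$ form the \emph{window} $i$, which consists of a \emph{lower row} $S^-$ and an \emph{upper row} $S^+$. For sites $z,z'$ put
\[
\delta(z,z')^2:=(\eta_z-\eta_{z'})^2+\Big(\frac{x_z-x_{z'}}{100k}\Big)^2 .
\]
For a pair of sites $e=uv$ put $\delta(z,e):=\min(\delta(z,u),\delta(z,v))$.
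\end{definition}

\begin{remark}\label{count}
Different sites have different integer coordinates $x$. The coordinates $\eta$ are integers, and sites with the same $\eta$ are spaced $100k$ apart. Thus $\delta(z,z')\geq1$ for $z\neq z'$, and at most $(2s+1)^2$ sites lie within $\delta$-distance $s$ of a given one.
\end{remark}

\begin{definition}
Let $I_0:=[-21k^2,-19k^2]$, $I_1:=[0,k^2/3]$ and $I_2:=[9k^2,11k^2]$. An \emph{admissible edge} is a pair of sites of one of the following types:
\begin{enumerate}[(a)]
\item $S^-(i,j)$ and $S^+(i,j')$, where $i\in I_0\cup I_1\cup I_2$;
\item $S^-(i,j)$ and $S^-(i,j+1)$, where $i\in I_0\cup I_1\cup I_2$;
\item $S^-(i,j)$ and $S^-(-20k^2+j-i,\,j)$, where $i\in I_1$;
\item $S^+(i,j)$ and $S^+(10k^2+kj-i,\,j)$, where $i\in I_1$.
\end{enumerate}
Edges of types (a) and (b) are \emph{short}, and the others are \emph{long}. A long edge joins a window from $I_1$ to a window from $I_0$ (type (c)) or from $I_2$ (type (d)).
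\end{definition}

\section{Results at one scale}\label{one}

First we show that admissible edges suffice to draw any graph of bounded degree.

\begin{lemma}\label{route}
Let $G$ be a graph of maximal degree at most $\Delta$ with $m\leq k^3/(96\Delta(\Delta+1))$ vertices. Let $G'$ be obtained by inserting ten new vertices into every edge of $G$. Then one can find in polynomial time an injection of the vertices of $G'$ into the sites under which all edges are admissible.
\end{lemma}

\begin{proof}
Put $b:=k/(12\Delta)$ and $b':=k^2/(8(\Delta+1))\geq k$, so that $m\leq bb'$. Colour $G$ properly with the colours $0,\dots,\Delta$. Give each vertex of colour $\chi$ an integer \emph{address} in $[2\chi b',(2\chi+1)b')$, using every address at most $b$ times. All addresses lie in $[0,k^2/4)$, and addresses of adjacent vertices differ by more than $k$. A vertex with address $a$ is placed at its own site in the upper row of the window $-20k^2-a$.

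Every half-edge at such a vertex will receive a pair $(j,j')\in\{0,\dots,k-1\}^2$. It is then drawn from the vertex through the sites
\begin{equation}\label{path}
S^-(-20k^2-a,\,j),\quad S^-(a+j,\,j),\quad S^+(a+j,\,j'),\quad S^+(10k^2+kj'-j-a,\,j'),
\end{equation}
along edges of types (a), (c), (a), (d). Different half-edges use different sites if they have different pairs $(a,j)$ and different pairs $(a+j,j')$. This is automatic for the two halves of one edge, since their addresses differ by more than $k$.

We treat the edges of $G$ one at a time, and require that both halves end in the same window. The map $(j,j')\mapsto kj'-j$ is a bijection onto an interval of $k^2$ integers. So there are at least $3k^2/4$ choices for the common last window, and each of them determines the pairs of both halves.

Consider one half, with address $a$. At most $\Delta b$ values of $j$ have been used at this address, which forbids at most $\Delta bk$ choices. A coincidence of the pairs $(a+j,j')$ can occur only with a half-edge whose address differs from $a$ by less than $k$. There are at most $2k\Delta b$ such half-edges, and each forbids at most one choice. For the two halves together at most $6\Delta bk=k^2/2$ choices are forbidden, so a choice remains.

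Finally, at most $k/2$ edges of $G$ arrive at a given window $i\in I_2$, because each of them occupies two upper sites. Give each of them its own pair $S^-(i,2j)$, $S^-(i,2j+1)$. Join this pair by an edge of type (b), and attach it to the last sites of the two paths~\eqref{path} by edges of type (a). Each edge of $G$ now has $2\cdot(4+1)=10$ inner vertices.
\end{proof}

Next we place the sites in space. Define two affine functions
\[
\mu_0(\eta):=-10U-(50k+1)\eta,\qquad \mu_2(\eta):=5U+20k+(50k^2+1)(20k-\eta).
\]
Let $uv$ be a long edge, where the window of $v$ is in $I_1$ and the window of $u$ is in $I_r$, $r\in\{0,2\}$. Direct substitution gives
\begin{equation}\label{long}
\eta_u=\eta_v,\qquad \frac{x_u+x_v}{2}=\mu_r(\eta_v),\qquad 0\leq x_v\leq \frac U2,\qquad 9U\leq|x_u-x_v|\leq21U .
\end{equation}
For $|\eta|\leq20k$ we have $\mu_0(\eta)+\mu_2(\eta)=(5-\eta/(2k)+O(1/k))U$. Since $\eta_v\leq0$ if $r=0$ and $\eta_v>19k$ if $r=2$,
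\begin{equation}\label{margin}
\mu_0(\eta_v)+\mu_2(\eta_v)-2x_v\ \geq 3U\ \text{ if } r=0,\qquad
\mu_0(\eta_v)+\mu_2(\eta_v)-2x_v\ \leq -3U\ \text{ if } r=2 .
\end{equation}

Put
\[
g_0(x,\eta):=k(\mu_0(\eta)-x),\qquad g_1(x,\eta):=0,\qquad g_2(x,\eta):=k(x-\mu_2(\eta)).
\]
Let $\theta_0$ equal $1$ on $[-22U,-18U]$ and vanish outside $[-23U,-17U]$. Let $\theta_2$ equal $1$ on $[8U,12U]$ and vanish outside $[7U,13U]$. On the remaining intervals both functions are interpolated linearly. Let $\Lambda\geq 30$ be an absolute integer constant, fixed in the proof of Lemma~\ref{parabolic}. Define
\[
M(x,\eta):=\theta_0(x)g_0(x,\eta)+\theta_2(x)g_2(x,\eta)\qquad\text{for } |x|\leq\Lambda U,
\]
and extend $M$ with period $2\Lambda U$ in $x$. Note that $M=g_r$ whenever $x$ is within $U/2$ of a window from $I_r$. As $M$ is affine in $\eta$, we can write $M(x,\eta)=W(x)+2\eta Y(x)$, where
\begin{equation}\label{bounds}
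|W|\leq CkU,\qquad |Y|\leq CU,\qquad \mathrm{Lip}\,W\leq Ck,\qquad \mathrm{Lip}\,Y\leq C,
\end{equation}
with $C$ independent of $\Lambda$.

\begin{definition}\label{curve}
From now on a site $z=(x,\eta)$ is identified with the point
\[
\big(Hx,\ Ak(\eta+Y(x)),\ W(x)-\eta^2\big)\in\R^3 .
\]
Order the sites by $x$. Join every two consecutive sites $z,z'$ by two segments through the point
\[
\tfrac12(z+z')-250k\,|x_z-x_{z'}|\,\mathbf e_3 .
\]
The resulting infinite polygonal curve is denoted by $\Gamma$.
\end{definition}

Consecutive sites satisfy $|\eta_z-\eta_{z'}|\leq2|x_z-x_{z'}|$ and $|x_z-x_{z'}|\leq100k$. Together with~\eqref{bounds} this gives
\begin{equation}\label{lip}
|\bar p-\bar p'|\leq \frac{CAk}{H}\,|p_1-p_1'|=\frac{C}{\sqrt H}\,|p_1-p_1'|,\qquad |p_2|\leq CAk^4,\qquad |p_3|\leq Ck^4
\end{equation}
for all $p,p'\in\Gamma$. The curve is periodic along the axis with period $\ell:=2\Lambda UH$. It meets the axis at the sites $S^-(\pm\Lambda k^2,0)$, where $p_1=\pm\ell/2$. Its \emph{periods} are the translates, by multiples of $\ell$, of the arc between these two sites.

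\subsection{Empty balls}

To every admissible edge we assign first a parabolic cylinder through its endpoints, and then a ball.

\begin{definition}
For an admissible edge $e=uv$ define numbers $\eta_e$, $c_e$ and a quadratic polynomial $f_e$ with leading coefficient $c_e$ as follows.
\begin{itemize}
\item Let $e$ be short, in a window from $I_r$. Let $(x_e,\eta_e)$ be the midpoint of $u$ and $v$ in the auxiliary plane. Put $c_e:=|\eta_u-\eta_v|/|x_u-x_v|$ and $q_e(z):=c_e(x_z-x_e)^2+(\eta_z-\eta_e)^2$, and let
\[
f_e(x):=g_r(x,\eta_e)+c_e(x-x_e)^2-q_e(u).
\]
\item Let $e$ be long, with $u,v$ as in~\eqref{long}. Put $\eta_e:=\eta_v$, $c_e:=k/(2|x_u-x_v|)$ and $f_e(x):=c_e(x-x_v)^2$.
\end{itemize}
In both cases define, for $p\in\R^3$,
\[
\Phi_e(p):=p_3+\frac{2\eta_e}{Ak}\,p_2-\eta_e^2-f_e\Big(\frac{p_1}H\Big).
\]
\end{definition}

For short edges $19/21\leq c_e\leq21/19$. For all admissible edges
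\begin{equation}\label{ce}
ck^{-2}\leq c_e\leq \tfrac65,\qquad c_e|x_u-x_v|\leq Ck,\qquad |x_u-x_v|\leq 21U,\qquad |f_e'(x_u)|+|f_e'(x_v)|\leq Ck .
\end{equation}
At a site $z=(x,\eta)$ we have
\begin{equation}\label{onsite}
\Phi_e(z)=M(x,\eta_e)-f_e(x)-(\eta-\eta_e)^2 .
\end{equation}

\begin{lemma}\label{parabolic}
The function $\Phi_e$ vanishes at both endpoints of $e$. Let $z=(x,\eta)$ be any site, and let $w$ be an endpoint of $e$ with the least $|x-x_w|$. Then
\[
\Phi_e(z)\leq-c_1\,\omega,\qquad\text{where }\ \omega:=(\eta-\eta_w)^2+c_e(x-x_w)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Short edges.} By~\eqref{onsite},
\[
\Phi_e(z)=q_e(u)-q_e(z)+(M-g_r)(x,\eta_e).
\]
The last term vanishes for $|x-x_e|\leq U/2$ and is $Ck$-Lipschitz in $x$. So it never exceeds $(x-x_e)^2/100$ when $k$ is large. Since $q_e(u)=q_e(v)$, the function $\Phi_e$ vanishes at $u$ and $v$.

Suppose that $z$ lies in the window of $e$, in a row which contains an endpoint of $e$. Then $z=w+t(1,-1)$ in the auxiliary plane, and $\omega=(1+c_e)t^2$. For type (a), the choice of $c_e$ means that $c_e(x_w-x_e)=\eta_w-\eta_e$. Therefore $q_e(z)-q_e(w)=(1+c_e)t^2=\omega$. For type (b), $c_e=1$ and $q_e(z)-q_e(w)=2t^2+2|t|\geq\omega$.

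For every other site $|x-x_e|\geq19k$ and $q_e(u)\leq(x-x_e)^2/20$. Indeed, for type (b) we have $q_e(u)=1/2$, while for type (a) we have $q_e(u)\leq240k^2$ and $|x-x_e|\geq79k$. Hence $\Phi_e(z)\leq-(x-x_e)^2/2$. This suffices, because both $|x-x_w|$ and $|\eta-\eta_w|$ are at most $2|x-x_e|$.

\emph{Long edges.} Let $u,v,r$ be as in~\eqref{long}, and let $x':=2x_v-x_u$. Expanding the squares and using~\eqref{long} and the signs in~\eqref{margin}, we get
\begin{align*}
g_1(x,\eta_e)-f_e(x)&=-c_e(x-x_v)^2,\\
g_r(x,\eta_e)-f_e(x)&=-c_e(x-x_u)^2,\\
g_{2-r}(x,\eta_e)-f_e(x)&=-c_e(x-x')^2-k\,|\mu_0(\eta_e)+\mu_2(\eta_e)-2x_v| .
\end{align*}
The first two identities and~\eqref{onsite} show that $\Phi_e(v)=\Phi_e(u)=0$. Since $c_e(x'-x_v)^2=k|x_u-x_v|/2\leq11kU$,
\[
c_e(x-x_v)^2\leq2c_e(x-x')^2+22kU\leq8\big(c_e(x-x')^2+3kU\big).
\]
By~\eqref{margin}, the third expression is therefore at most $-c_e(x-x_v)^2/8$.

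For $|x|\leq\Lambda U$ the value of $M$ is a convex combination of those of $g_0,g_1,g_2$. Thus
\[
M(x,\eta_e)-f_e(x)\leq-\tfrac18c_e(x-x_w)^2 .
\]
For $|x|>\Lambda U$ we have $f_e(x)\geq(\Lambda-1)^2kU/42$, whereas $|M(x,\eta_e)|\leq CkU$ by~\eqref{bounds}. We fix $\Lambda$ so large that $|M|\leq f_e/2$ there, and the same inequality follows. It remains to apply~\eqref{onsite} and to recall that $\eta_e=\eta_w$.
\end{proof}

\begin{definition}
For an admissible edge $e=uv$ put $\gamma_e:=c_e/H^2$ and
\[
\Psi_e(p):=\Phi_e(p)-\gamma_e\langle\bar p-\bar u,\ \bar p-\bar v\rangle .
\]
The quadratic part of $\Psi_e$ is $-\gamma_e|p|^2$, and $\Psi_e(u)=\Psi_e(v)=0$. Hence $\Psi_e(p)=\gamma_e(R_e^2-|p-o_e|^2)$ for a point $o_e$ and a number $R_e>0$. The closed ball with centre $o_e$ and radius $R_e$ is denoted by $B_e^0$.
\end{definition}

The next lemma shows that the interior of $B_e^0$ avoids $\Gamma$, and that $\Gamma$ leaves this ball at a quadratic rate.

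\begin{lemma}\label{empty}
Let $A$ be large enough, and let $e$ be an admissible edge.
\begin{enumerate}
\item At both endpoints of $e$ we have $|\nabla\Psi_e-\mathbf e_3|\leq C/A$. Consequently $\gamma_eR_e\leq1$ and $H^2/8\leq R_e\leq k^7$.
\item Let $p\in\Gamma$, and let $z$ be a site with the least $|p_1-z_1|$. Then $\Psi_e(p)\leq-c_2\,\delta(z,e)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item For $e=uv$ we have
\[
\nabla\Psi_e(u)=\Big(-\frac{f_e'(x_u)}H,\ \frac{2\eta_e}{Ak},\ 1\Big)-\gamma_e\,(0,\bar u-\bar v).
\]
By~\eqref{lip} and~\eqref{ce}, $\gamma_e|\bar u-\bar v|\leq CAk^2/H^2$. Together with~\eqref{ce} and $|\eta_e|\leq20k$ this proves the estimate at $u$, and the same computation applies at $v$. The bounds on $R_e$ follow from $2\gamma_eR_e=|\nabla\Psi_e(u)|$ and~\eqref{ce}.

\item First let $p=z$ be a site which is not an endpoint of $e$. Take $w$ and $\omega$ from Lemma~\ref{parabolic}. By~\eqref{ce} and Remark~\ref{count}, $\omega\geq c\,\delta(z,w)^2\geq c$. By~\eqref{ce}, $\sqrt{c_e}\,|x_u-x_v|\leq Ck^2$. Now~\eqref{lip} gives
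\[
|\Psi_e(z)-\Phi_e(z)|\leq\frac{Cc_e}{H}\,|x_z-x_w|\big(|x_z-x_w|+|x_u-x_v|\big)\leq\frac CH\big(\omega+k^2\sqrt\omega\big)\leq\frac{C\omega}{A^2}.
\]
So for large $A$ we have $\Psi_e(z)\leq-c_1\omega/2\leq-2c_2\,\delta(z,e)^2$ with a suitable $c_2$. The resulting inequality $\Psi_e(z)\leq-2c_2\,\delta(z,e)^2$ holds at the endpoints of $e$ as well.

In general $p$ lies between $z$ and a neighbouring site $z'$. With $s:=|x_z-x_{z'}|\leq100k$ we can write
\[
p=(1-t)z+tz'-500\,tks\,\mathbf e_3,\qquad 0\leq t\leq\tfrac12 .
\]
In the slab $|p_3|\leq Ck^4$ from~\eqref{lip} we have $\partial_3\Psi_e=1-\gamma_e(2p_3-u_3-v_3)\geq1-C/A^4\geq1/2$. Also $\gamma_e|z-z'|^2\leq2c_es^2\leq240ks$. Therefore
\[
\Psi_e(p)\leq(1-t)\Psi_e(z)+t\Psi_e(z')+t\gamma_e|z-z'|^2-250\,tks\leq\tfrac12\Psi_e(z). \qedhere
\]
\end{enumerate}
\end{proof}

Draw $G'$ as in Lemma~\ref{route}. It lies in one period of $\Gamma$. Translate it, together with the balls $B_e^0$, to all other periods. By periodicity, Lemma~\ref{empty} holds for all these edges. For $h>0$ let $B_e$ be the closed ball with centre $o_e$ and radius $R_e-(1-\sigma)h$.

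\begin{corollary}\label{pattern}
There is a constant $h\in(0,1)$, depending only on $\Delta$ and $\beta$, for which the following holds.
\begin{enumerate}
\item\label{p-size} The period $\ell$, and the distance from any point of $\Gamma$ to the axis, are at most $k^7$. Every point of $B_e$ is within $2k^7$ of both endpoints of $e$.
\item\label{p-spike} If $u$ is an endpoint of $e$, then $u+h\mathbf e_3\in B_e$.
\item\label{p-far} $\dist(\Gamma,B_e)\geq(1-\sigma)h$.
\item\label{p-cover} For $p\in\Gamma$ and $t>0$, the edges $e$ with $\dist(p,B_e)\leq t$ can be covered by at most $\max(1,t/(4h))$ sites.
\end{enumerate}
\end{corollary}

\begin{proof}
Item~\ref{p-size} follows from~\eqref{lip} and Lemma~\ref{empty}, since $k$ is large in terms of $A$. Item~\ref{p-far} holds because $\Psi_e\leq0$ on $\Gamma$.

For item~\ref{p-spike} note that $o_e-u$ is a positive multiple of $\nabla\Psi_e(u)$. For large $A$ its third coordinate is thus at least $(1-\sigma/2)R_e$. Since $h\leq\sigma R_e$,
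\[
|u+h\mathbf e_3-o_e|^2\leq R_e^2-(2-\sigma)hR_e+h^2\leq(R_e-(1-\sigma)h)^2 .
\]

Let us prove item~\ref{p-cover}. Let $z$ be the site from Lemma~\ref{empty}, and let $\dist(p,B_e)\leq t$. Then $\dist(p,B_e^0)\leq t$ as well. If $R_e\leq t$, then the endpoints of $e$ are within $3t$ of $p$, and there are at most $6t/H+1$ such sites. If $R_e>t$, then
\[
c_2\,\delta(z,e)^2\leq-\Psi_e(p)\leq\gamma_e\,t\,(2R_e+t)\leq3t .
\]
By Remark~\ref{count}, these edges are covered by at most $(2\sqrt{3t/c_2}+1)^2$ sites. For $t<\min(1,c_2/3)$ only the second case occurs and $\delta(z,e)<1$, so the single site $z$ covers all the edges. For the remaining $t$ we have used at most $C_1t$ sites, where $C_1\geq 1$ does not depend on $h$. Take $h:=1/(4C_1)$.
\end{proof}

\section{Multiscale results}\label{many}

Put $J:=\lfloor\sigma H\rfloor$ and $s_j:=k^{-10j}$. We build closed polygons $\Sigma_0,\dots,\Sigma_J$ with the following property:
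\begin{itemize}
\item[$(*_j)$] the sides of $\Sigma_j$ have length at least $s_j$, non-adjacent sides are at distance at least $s_j$, and adjacent sides form an angle of at least $\pi/2$.
\end{itemize}
Let $\Sigma_0$ be the boundary of a unit square. Suppose that $\Sigma_{j-1}$ satisfies $(*_{j-1})$. In the middle third of each of its sides, replace a segment by a whole number of periods of a congruent copy of $s_j\Gamma$, whose axis is the line of this side. We call the inserted arc a \emph{stretch} of level $j$, and the projection of a period to the axis its \emph{base}. The new polygon is $\Sigma_j$.

A period is \emph{marked} if its base is at distance at least $k^8s_j$ from both ends of the stretch. A side has length at least $k^{10}s_j$, and a base has length at most $k^7s_j$. So we can choose the stretch in such a way that the marked bases occupy between $1/4$ and $1/3$ of the side. Every marked period carries its own copy of $G'$ and of the balls $B_e$, scaled by $s_j$. These are the \emph{edges and balls of level $j$}. Let $n_j$ be the number of marked periods of level $j$, and put
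\[
Z:=h\sum_{j=1}^Jn_js_j,\qquad L:=\mathcal H^1(\Sigma_J).
\]

\begin{lemma}\label{skeleton}
Let $\sigma$ be small enough, and let $1\leq j\leq J$.
\begin{enumerate}
\item\label{s-star} The polygon $\Sigma_j$ satisfies $(*_j)$.
\item\label{s-iso} A ball of level $j$ is at distance at least $k^8s_j/2$ from the part of $\Sigma_j$ outside its own stretch, and from the balls of the other stretches of level $j$.
\item\label{s-close} All vertices of $\Sigma_j$ lie on $\Sigma_J$, and every point of $\Sigma_J$ is within $2k^{-3}s_j$ of $\Sigma_j$.
\item\label{s-len} We have $4\leq L\leq7$ and $c\sigma k^{-3}\leq Z\leq C\sigma k^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*_{j-1})$, the middle third of a side of $\Sigma_{j-1}$ is at distance at least $s_{j-1}/3$ from the other sides. By Corollary~\ref{pattern}, a stretch stays within $k^7s_j$ of this middle third, and every ball stays within $3k^7s_j$ of the base of its period. This proves item~\ref{s-iso}.

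The arc which replaces one old side is a graph over this side, with slope at most $C/\sqrt H$. The projections of its vertices are at least $s_j$ apart. This gives $(*_j)$ for new sides which come from the same old side. For new sides which come from different old sides, $(*_j)$ follows from the previous paragraph and from $(*_{j-1})$; the angles at the old vertices do not change. This proves item~\ref{s-star}.

Vertices are never removed, and $\sum_{i>j}k^7s_i\leq2k^{-3}s_j$, which gives item~\ref{s-close}.

By~\eqref{lip}, each step multiplies the length by a factor between $1$ and $1+C/H$. Hence all the polygons have length between $4$ and $4e^{C\sigma}\leq7$. It follows that $1\leq n_js_j\ell\leq3$. Since $\ell=200\Lambda Hk^3$ and $J=\lfloor\sigma H\rfloor$, the bounds on $Z$ follow.
\end{proof}

It remains to force a network to follow $\Sigma_J$. Put $\rho:=s_J/k$. From both ends of each side of $\Sigma_J$ remove a piece of length between $3\rho$ and $4\rho$, so that the length of the remaining segment is a multiple of $\rho/k$. On this segment place \emph{anchors} with step $\rho/k$, including its ends. The open $\rho$-neighbourhood of the segment is called a \emph{tube}. By $(*_J)$ the tubes are pairwise disjoint.

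\begin{definition}
The family $\B$ consists of the balls of levels $1,\dots,J$ and of the anchors, regarded as balls of radius zero.
\end{definition}

\begin{lemma}\label{upper}
$\OPT_\kappa(\B)\leq L+\kappa Z\,\tau(G')$.
\end{lemma}

\begin{proof}
Take $\Sigma_J$, which contains all anchors and the sites of all stretches. In every marked period of level $j$ choose a minimum vertex cover of $G'$. At each of its vertices attach the spike of length $hs_j$ from item~\ref{p-spike} of Corollary~\ref{pattern}. For $\kappa=2$ the spikes are traversed twice.
\end{proof}

For a set $K\subset\R^3$ let $\nu_j(K)$ be the least number of sites which cover all edges of level $j$ whose balls meet $K$. The next lemma says that no detour is much more efficient than a spike, even if it serves all the levels at once.

\begin{lemma}\label{detour}
For $\kappa=1$ let $K$ be a connected finite union of segments which has a point within $\rho$ of $\Sigma_J$. For $\kappa=2$ let $K$ be a polygonal path whose two ends are within $\rho$ of $\Sigma_J$. If $K$ has length $T$, then
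\[
\kappa h\sum_{j=1}^Js_j\,\nu_j(K)\leq(1+C\sigma)\,T .
\]
\end{lemma}

\begin{proof}
By item~\ref{s-close} of Lemma~\ref{skeleton}, a point within $\rho$ of $\Sigma_J$ is within $2s_j/k$ of $\Sigma_j$. By item~\ref{s-iso} of the same lemma and item~\ref{p-far} of Corollary~\ref{pattern}, such a point is at distance at least $(1-2\sigma)hs_j$ from every ball of level $j$. Therefore
\begin{equation}\label{reach}
\nu_j(K)>0\quad\Longrightarrow\quad T\geq\kappa(1-2\sigma)hs_j .
\end{equation}
We split the levels with $\nu_j(K)>0$ into two groups.

\emph{Levels with $T\leq k^7s_j$.} There is at most one such level, by~\eqref{reach} and because $k^7s_{j+1}=k^{-3}s_j$. The set $K$ lies within $T+2s_j/k\leq2T$ of some point $p\in\Sigma_j$. By item~\ref{s-iso} of Lemma~\ref{skeleton}, the point $p$ and all balls of level $j$ which meet $K$ belong to one stretch. Item~\ref{p-cover} of Corollary~\ref{pattern}, applied with $t=2T/s_j$, gives $\nu_j(K)\leq\max(1,T/(2hs_j))$. Together with~\eqref{reach} this yields
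\[
\kappa hs_j\,\nu_j(K)\leq\frac{T}{1-2\sigma}.
\]

\emph{Levels with $T>k^7s_j$.} The set $K$ can be traversed by a path of length at most $2T$. So it is a union of at most $3T/(k^7s_j)$ pieces of diameter at most $k^7s_j$. The balls of level $j$ which meet one piece belong to one stretch. By item~\ref{p-size} of Corollary~\ref{pattern}, the endpoints of their edges form a set of diameter at most $5k^7s_j$. Sites of a stretch are at least $Hs_j$ apart along its axis, so this set has at most $6k^7/H$ elements. Hence $\kappa hs_j\nu_j(K)\leq36T/H$. There are at most $\sigma H$ levels, so this group contributes at most $36\sigma T$.
\end{proof}

\begin{lemma}\label{lower}
$\OPT_\kappa(\B)\geq(1-9/k)L+(1-C\sigma)\,\kappa Z\,\tau(G')$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a network which meets every ball of $\B$. We estimate its length inside and outside the tubes separately.

Consider a connected component of the intersection of $\mathcal N$ with a tube, and suppose that it contains $q\geq1$ anchors. Its length $l$ is at least $(q-1)\rho/k$, since the anchors are collinear. Also $l\geq\rho$, since $\mathcal N$ is connected and leaves the tube. Thus $q\rho/k\leq(1+1/k)l$. Every side of $\Sigma_J$ has length at least $k\rho$, so the total number of anchors is at least $(1-8/k)Lk/\rho$. Summing over the components, we see that the length of $\mathcal N$ inside the tubes is at least $(1-9/k)L$.

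The rest of $\mathcal N$ splits into finitely many sets $K$ as in Lemma~\ref{detour}. For $\kappa=1$ these are the components of the part of $\mathcal N$ outside the tubes, and for $\kappa=2$ they are the maximal subarcs outside the tubes. As shown at the start of the proof of Lemma~\ref{detour}, the balls of level $j$ do not meet the tubes. So each of them meets one of the sets $K$. The edges of level $j$ form $n_j$ disjoint copies of $G'$, whence
\[
\sum_K\nu_j(K)\geq n_j\,\tau(G').
\]
By Lemma~\ref{detour}, the total length of the sets $K$ is at least $\kappa Z\tau(G')/(1+C\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Formulas of bounded size can be solved directly, so let $N$ be large. Take $G$, $m$ and $\tau_0$ from Proposition~\ref{pcp}. Let $k$ be the least multiple of $24\Delta(\Delta+1)$ with $k^3\geq96\Delta(\Delta+1)m$. Then $m\geq ck^3$. Construct $G'$ and $\B$ as above.

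By Remark~\ref{subdiv}, $\tau(G')=\tau(G)+5|E(G)|\leq Ck^3$. Put
\[
T_\kappa^*:=L+\kappa Z\big(\tau_0+5|E(G)|\big).
\]
By item~\ref{s-len} of Lemma~\ref{skeleton}, $4\leq T_\kappa^*\leq7+C\sigma$ and $\kappa Z\tau(G')\leq C\sigma$.

If the formula is satisfiable, then $\OPT_\kappa(\B)\leq T^*_\kappa$ by Lemma~\ref{upper}. Otherwise Lemma~\ref{lower} gives
\[
\OPT_\kappa(\B)\ \geq\ T^*_\kappa+\kappa Z\beta m-C\sigma^2-\frac{63}k\ \geq\ T^*_\kappa+c_3\sigma-C_3\sigma^2-\frac{63}k .
\]
The constants $c_3,C_3$ do not depend on $\sigma$, $A$ or $k$. Fix $\sigma$ so small that the previous lemmas hold, $T^*_\kappa\leq8$ and $C_3\sigma\leq c_3/2$. Then fix $A$. For large $k$ the two cases are separated by a gap of at least $c_3\sigma/4$.

The number $n$ of balls satisfies $k^{10J}\leq n\leq k^{10J+O(1)}$. Hence
\[
\log n=O(A^2k^2\log k)\leq N^{2/3}(\log N)^{O(1)} .
\]
The centres, the radii and $T^*_\kappa$ are obtained in $J$ rounds of arithmetic operations and square roots. The integer choices, namely the numbers of periods and anchors, leave enough room to be made from approximate values. So all the data can be computed to within $n^{-2}$ in time polynomial in $n$. Round the centres and the radii with this accuracy; all of them are bounded, so $O(\log n)$ bits suffice, and the radii may be kept positive. By Remark~\ref{robust} the rounding changes $\OPT_\kappa$ by $O(1/n)$.

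Finally, choose a rational $T_\kappa$ between $T_\kappa^*+c_3\sigma/32$ and $T_\kappa^*+c_3\sigma/16$. For large $N$ the rounded family satisfies $\OPT_\kappa\leq T_\kappa$ in the satisfiable case, and $\OPT_\kappa\geq T_\kappa+c_3\sigma/8$ in the other one. Since $T_\kappa$ is bounded by a constant, the theorem follows with a suitable $\varepsilon_0>0$.
\end{proof}

\end{document}
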